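\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Wa}{\hat{W}}
\newcommand{\Wz}{\hat{W}^0}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ch}{\operatorname{ch}}
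\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Positivity and finiteness of the affine coproduct]{Positivity and finiteness of the coproduct in affine $K$-theoretic Schubert calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lam, Lee and Shimozono expressed the coproduct of an affine Schubert class through affine Stanley classes. We show that in torus-equivariant $K$-theory this coproduct is a finite, sign-alternating combination of tensor products of Schubert classes. This proves conjectures of Lam, Schilling and Shimozono, equivariantly and in all types. Our bound on the classes that occur is optimal in the simply-laced types. The positivity holds in a squarefree form, and also for ideal sheaves and for motivic Chern classes.
\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a simple, simply connected complex group with maximal torus $T$, positive roots $\Phi^+$, root lattice $Q$ and Weyl group $W$. Write $\Wa$ for the affine Weyl group, $\Wz$ for the set of shortest representatives of $\Wa/W$, and $w^0\in\Wz$ for the representative of $wW$. Multiplication of loops induces a coaction
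$$
\Delta: K_T^*(\Fl)\to K_T^*(\Gr)\,\hat\otimes_{R(T)}\,K_T^*(\Fl),
$$
where $\Fl$ is the affine flag variety and $\Gr$ is the affine Grassmannian. Let $\psi^w$ be the Schubert classes of structure sheaves, and $\bar\psi^w$ those of boundary ideal sheaves. In $K$-theory, the main theorem of Lam, Lee and Shimozono \cite{LLS} reads
\begin{equation}\label{E:LLS}
\Delta(\psi^w)=\sum_{w=x*v}(-1)^{\ell(x)+\ell(v)-\ell(w)}\,G^x\otimes\psi^v .
\end{equation}
Here $*$ is the Demazure product and $G^x=\sum_{u\in\Wz}k^x_u\,\psi^u_\Gr$ is the affine $K$-Stanley class. The formula does not give the signs of the $k^x_u$, and a priori $G^x$ is an infinite sum. We settle both points. Write
$$
\Delta(\psi^w)=\sum_{u,v}c^w_{u,v}\,\psi^u_\Gr\otimes\psi^v,\qquad
\Delta(\bar\psi^w)=\sum_{u,v}\bar c^{\,w}_{u,v}\,\bar\psi^u_\Gr\otimes\bar\psi^v,
$$
so that $k^w_u=c^w_{u,\id}$. Let $\cP\subset R(T)$ be the set of finite sums of terms
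\begin{equation}\label{E:P}
e^{-\la}\prod_{\al\in S}(e^{-\al}-1),\qquad S\subseteq\Phi^+,\quad \la\in Q\cap\sum_{\al\in\Phi^+\setminus S}[0,1)\,\al .
\end{equation}
Every element of $\cP$ is a polynomial with nonnegative integer coefficients in the $e^{-\al_i}-1$, where $\al_i$ runs over the finite simple roots. Let $\rho$ be the half sum of $\Phi^+$, and put $N=|\Phi^+|$ and $C=\sum_{\al\in\Phi^+}\pair{\al^\vee}{\rho}$.

\begin{thm}\label{T:main}
Let $u\in\Wz$ and $v,w\in\Wa$, and put $d=\ell(u)+\ell(v)-\ell(w)$.
\begin{enumerate}
\item Both $(-1)^dc^w_{u,v}$ and $(-1)^d\bar c^{\,w}_{u,v}$ lie in $\cP$.
\item If $k^w_u\ne0$, then
$$
\ell(w)-N\le\ell(u)\le\ell(w^0)+C.
$$
In particular, $G^w$ and $\Delta(\psi^w)$ have finite Schubert expansions. The lower bound is attained for every $G$, and the upper bound for every simply-laced $G$.
\end{enumerate}
\end{thm}

By \cite[Theorem 4.7]{LLS}, the $c^w_{u,v}$ with $v\in W$ are also the coefficients of $\psi^w$ in the basis $\psi^u_\Gr\otimes\psi^v_{G/B}$. So that expansion is finite and alternating too.

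Non-equivariantly, Lam, Schilling and Shimozono conjectured that the $k^w_u$ alternate in sign, and that $G^w$ is a finite sum in type $A$ \cite[Sections 6 and 7]{LSS}. In cohomology, positivity follows from Peterson's isomorphism \cite{LS} and Mihalcea's theorem \cite{Mi}. In $K$-theory the closest results are the following.
\begin{itemize}
\item Buch, Chaput, Mihalcea and Perrin \cite{BCMP} proved positivity in the variables $e^{-\al_i}-1$ for the quantum $K$-theory of $G/P$, and Yang \cite{Ya} did so for $G/B$. By Kato's theorem \cite{Kat}, this gives the sign of $\bar c^{\,w}_{u,v}$ when $v$ and $w$ are longest in their cosets, as conjectured by Kumar.
\item Brahma \cite{Bra} computed $k^w_u$ and $\bar c^{\,w}_{u,\id}$, and proved their positivity, for the Pieri elements $u=s_{r-1}\cdots s_1s_0$ of type $A$.
\item Anderson \cite{An} proved positivity of the back stable coproduct.
\end{itemize}
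Positivity of the cup product is due to Brion \cite{Bri}, Anderson, Griffeth and Miller \cite{AGM}, and Baldwin and Kumar \cite{BK}. Membership in $\cP$ is stronger than positivity in the $e^{-\al_i}-1$, because each root is used at most once in \eqref{E:P}. A squarefree property of this kind was proved for Grassmannians by Pechenik and Yong \cite{PY}, following a question of Knutson. We obtain one for $QK_T(G/B)$ in Corollary~\ref{C:Pontryagin}.

The two statements of Theorem~\ref{T:main}(1) are the limits $q=0$ and $q=\infty$ of a single one. Replacing the $0$-Hecke algebra by the Hecke algebra gives coefficients $c^w_{u,v}(q)$, defined in \eqref{E:cq}. They describe the coproduct in the basis dual to the motivic Chern classes of Schubert cells \cite{AMSS,SXZ}. Put
$$
Z_\al=\frac{e^{-\al}-1}{1-qe^{-\al}} .
$$

\begin{thm}\label{T:Hecke}
With $u,v,w,d$ as above, $(-1)^dc^w_{u,v}(q)$ is a finite sum of terms
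\begin{equation}\label{E:term}
q^m e^{-\la}\prod_{\al\in S}Z_\al\prod_{\al\in S'}(1+qZ_\al).
\end{equation}
Here $m\ge0$, the sets $S,S'\subseteq\Phi^+$ are disjoint, and $\la=\sum_{\al\in S'}a_\al\al\in Q$ with $0<a_\al<1$.
\end{thm}

Factors of this shape occur in the puzzle rules of Knutson and Zinn-Justin \cite{KZ} for motivic Segre classes of partial flag varieties.

We realize $c^w_{u,v}(q)$ as the class of one mixed Hodge module on a maximal unipotent subgroup of $G$, by modifying a $G$-bundle on $\PP^1$ at two points (Section~\ref{S:bundles}). Separating the points is the fusion idea of Beilinson--Drinfeld and Gaitsgory \cite{Ga}. Concentration in one degree comes from using Artin vanishing twice, as in Beilinson's basic lemma \cite{Be}. Perverse sheaves were used for a related sign problem in \cite{SSW}. Section~\ref{S:Hodge} shows by iterated $V$-filtrations that the class of every such module is positive. The upper bound on $\ell(u)$ combines positivity with an argument in the spirit of the alcove model \cite{LP} (Section~\ref{S:Schubert}).

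We do not obtain a combinatorial rule for the coefficients, and we do not know the best upper bound when $G$ is not simply laced.

\section{Affine nilHecke ring and its Hecke deformation}

\subsection{Small-torus $K$-nilHecke ring}
We use the conventions of \cite{LSS,LLS}. Let $\hat I=I\cup\{0\}$ be the set of affine Dynkin nodes, $w_0\in W$ the longest element, and $Q(T)$ the fraction field of $R(T)$. The group $\Wa=Q^\vee\rtimes W$ acts on weights and on $Q(T)$ through $W$. Accordingly $\al_0=-\theta$, where $\theta$ is the highest root. In the twisted group algebra $Q(T)\rtimes\Wa$ put
$$
T_i=(1-e^{\al_i})^{-1}(s_i-1),\qquad y_i=1+T_i\qquad(i\in\hat I).
$$
The products $T_w$ and $y_w$ along reduced words form two left $R(T)$-bases of the $K$-nilHecke ring $\bK$, dual to $\{\psi^w\}$ and $\{\bar\psi^w\}$ respectively. We have $T_xT_v=(-1)^{\ell(x)+\ell(v)-\ell(x*v)}T_{x*v}$.

Let $\pr$ be the left $Q(T)$-linear map with $\pr(t_\mu v)=t_\mu$ for $\mu\in Q^\vee$ and $v\in W$. Its image commutes with $Q(T)$. For $u\in\Wz$, the elements $k_u=\pr(T_u)$ and $l_u=\pr(y_u)$ form the bases of the $K$-Peterson subalgebra $\LL\cong K^T_*(\Gr)$ dual to $\{\psi^u_\Gr\}$ and $\{\bar\psi^u_\Gr\}$ \cite[Section 3.2]{LLMS}. The coaction is dual to the multiplication $\LL\otimes\bK\to\bK$ \cite[Section 3.3]{LLS}, so
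\begin{equation}\label{E:c}
k_uT_v=\sum_w c^w_{u,v}T_w,\qquad l_uy_v=\sum_w\bar c^{\,w}_{u,v}\,y_w .
\end{equation}

\subsection{Demazure--Lusztig elements}
Adjoin a central variable $q$. Let $a\mapsto a^*$ be the ring involution that sends $e^\la$ to $e^{-\la}$ and fixes $q$ and $\Wa$. It commutes with $\pr$. Put $H_i=T_i+q\,y_i^*$, that is,
\begin{equation}\label{E:H}
1+H_i=(1+s_i)\,\frac{1-qe^{-\al_i}}{1-e^{-\al_i}} .
\end{equation}
The $H_i$ satisfy the braid relations and $(H_i+1)(H_i-q)=0$ \cite{Lu}. Define $H_w$ by a reduced word for $w$, put $h_u=\pr(H_u)$, and define $c^w_{u,v}(q)\in Q(T)(q)$ by
\begin{equation}\label{E:cq}
h_uH_v=\sum_w c^w_{u,v}(q)\,H_w .
\end{equation}

\begin{lem}\label{L:limits}
The function $c^w_{u,v}(q)$ is regular at $q=0$, with value $c^w_{u,v}$. The function $q^{-d}c^w_{u,v}(q)$ is regular at $q=\infty$, with value $(\bar c^{\,w}_{u,v})^*$.
\end{lem}
\begin{proof}
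The element $H_w$ is a polynomial in $q$ of degree $\ell(w)$, with constant term $T_w$ and leading coefficient $y_w^*$. Each of $H_w$, $T_w$, $y_w^*$ is a combination of group elements $x\le w$ in which $w$ occurs. So the triangular matrix expressing $\{H_w\}$ in the basis $\Wa$ is invertible over the local ring of $q=0$. The same holds for $\{q^{-\ell(w)}H_w\}$ at $q=\infty$. Now specialize \eqref{E:cq} and compare with \eqref{E:c}.
\end{proof}

\section{Classes of equivariant Hodge modules}\label{S:Hodge}

\subsection{The Segre class}
We use Saito's algebraic mixed Hodge modules \cite{Sa1,Sa2}, and all functors are derived. Our $D$-modules are left modules. On a smooth variety $Y$, the Hodge module $\Q_Y[\dim Y]$ has underlying module $\cO_Y$, with $\gr^F$ in degree $0$.

Let $T$ act on $Y$. Call a complex of mixed Hodge modules \emph{equivariant} if its two pullbacks to $T\times Y$ are isomorphic. This property passes to truncations and cohomology modules. By base change, it also passes to direct and inverse images under equivariant maps. For a single module $\cM$ there is a unique such isomorphism restricting to the identity on $\{1\}\times Y$, because $T$ is connected. It makes each $F_p\cM$ an equivariant coherent sheaf, it is respected by all morphisms, and $\mathrm{Lie}(T)$ acts on $\cM$ through its vector fields on $Y$.

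Following Tanisaki \cite{Ta}, we pass to $K$-theory by means of $\gr^F$. For an equivariant module $\cM$ and an equivariant complex $A$, define in $K_T(Y)(\!(q^{-1})\!)$
$$
[\cM]=\sum_p q^{-p}[\gr^F_p\cM],\qquad s(A)=\sum_i(-1)^{i-\dim Y}[\mathcal H^iA].
$$
Thus $s(\Q_Y)=1$. We write $|_x$ for restriction in $K$-theory to a fixed point $x$.

\begin{lem}\label{L:s}
The class $s$ is additive on distinguished triangles of equivariant complexes, and it commutes with smooth equivariant pullback. Let $U$ be a representation of $T$, let $X$ be a smooth projective $T$-variety with $X^T$ finite, and let $\pi:U\times X\to U$ be the projection. Then
\begin{equation}\label{E:loc}
s(\pi_*A)|_0=\sum_{x\in X^T}s(A)|_{(0,x)}\prod_{\gamma}\frac{1-qe^{-\gamma}}{1-e^{-\gamma}},
\end{equation}
where $\gamma$ runs over the weights of the tangent space of $X$ at $x$.
\end{lem}
\begin{proof}
Morphisms of mixed Hodge modules are strict for $F$, which gives additivity. Up to a cohomological shift, smooth pullback is the ordinary pullback of filtered left modules.

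For \eqref{E:loc} we may assume by additivity that $A$ is a module $\cM$. Its direct image is computed by the relative de Rham complex. The $p$-th filtered piece of that complex has $\Omega^j_X\otimes F_{p+j}\cM$ in degree $j-\dim X$. By Saito's strictness theorem for projective morphisms, $\gr^F$ commutes with taking cohomology of the direct image. Hence
$$
s(\pi_*A)=\pi_*\Bigl(\sum_j(-q)^j[\Omega_X^j]\cdot s(A)\Bigr).
$$
Restrict to $0\in U$ and apply the fixed point formula on $X$.
\end{proof}

\subsection{Positivity on a vector space}
\begin{prop}\label{P:V}
Let $U$ be the representation of $T$ whose weights are the positive roots. Let $\cM$ be a mixed Hodge module on $U$ that is equivariant for $T/Z(G)$. Then $[\cM]|_0$ is a finite sum of terms \eqref{E:term}, with $m\in\Z$.
\end{prop}
\begin{proof}
List $\Phi^+$ as $\beta_1,\dots,\beta_N$, and let $x_j$ be a linear coordinate of weight $-\beta_j$. Let $M$ be the filtered module of global sections of $\cM$. Each $F_pM$ is finitely generated over $\C[U]$, so its weight spaces are finite-dimensional and its weights are bounded above. With $\ch M=\sum_pq^{-p}\ch(\gr^F_pM)$ we have
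$$
[\cM]|_0=\prod_j(1-e^{-\beta_j})\cdot\ch M .
$$

Put $x=x_N$ and $\beta=\beta_N$. Let $V^\bullet M$ be the Kashiwara--Malgrange filtration along $x=0$. It is decreasing, exhaustive, discretely indexed by $\Q$, and functorial. By uniqueness it is $T$-stable. We use three properties from \cite[Section 3.2]{Sa1} and \cite[Section 2]{Sa2}.
\begin{enumerate}
\item[(a)] The operator $x\partial_x-a$ is nilpotent on $\gr_V^aM$.
\item[(b)] The map $x:F_pV^aM\to F_pV^{a+1}M$ is bijective for $a>-1$. The map $\partial_x:F_p\gr_V^aM\to F_{p+1}\gr_V^{a-1}M$ is bijective for $a<0$.
\item[(c)] For $-1\le a\le0$, the filtered module $\gr_V^aM$ is, up to a shift of $F$, a direct summand of one that underlies a mixed Hodge module on $\{x=0\}$ (nearby or vanishing cycles).
\end{enumerate}
These properties pass to filtered direct summands, so the following step can be iterated.

By (b), $F_pV^kM=x^kF_pV^0M$ for $k\in\Z_{\ge0}$. So a given weight space of $F_pM$ meets $V^kM$ trivially for large $k$, and $\ch M=\sum_a\ch\gr_V^aM$. Again by (b),
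$$
\ch\gr_V^{a+1}M=e^{-\beta}\ch\gr_V^aM\quad(a>-1),\qquad
\ch\gr_V^{a-1}M=q^{-1}e^{\beta}\ch\gr_V^aM\quad(a<0).
$$
Summing the geometric series gives
$$
(1-e^{-\beta})\ch M=\sum_{-1\le a\le0}g_\beta(a)\ch\gr_V^aM,\qquad
g_\beta(a)=\begin{cases}1&a=0,\\ e^{-\beta}(1+qZ_\beta)&-1<a<0,\\ qe^{-\beta}Z_\beta&a=-1.\end{cases}
$$
Repeating this for $x_{N-1},\dots,x_1$, we get a finite sum
$$
[\cM]|_0=\sum_{\mathbf a\in[-1,0]^N}\ch M_{\mathbf a}\prod_jg_{\beta_j}(a_j),\qquad M_{\mathbf a}=\gr_V^{a_1}\cdots\gr_V^{a_N}M,
$$
in which each $M_{\mathbf a}$ is finite-dimensional.

An element $\xi\in\mathrm{Lie}(T)$ acts on $M$ as $-\sum_j\beta_j(\xi)x_j\partial_j$. Each $x_j\partial_j$ preserves all the successive $V$-filtrations, and by (a) its only eigenvalue on $M_{\mathbf a}$ is $a_j$. Hence $\ch M_{\mathbf a}\in e^{-\sum a_j\beta_j}\,\Z_{\ge0}[q^{\pm1}]$. The summand indexed by $\mathbf a$ is therefore a sum of terms \eqref{E:term} with
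$$
S=\{\beta_j\mid a_j=-1\},\qquad S'=\{\beta_j\mid -1<a_j<0\},\qquad \la=\sum_{\beta_j\in S'}(1+a_j)\beta_j .
$$
If $M_{\mathbf a}\neq 0$ then $\la\in Q$, because all weights of $M$ lie in $Q$.
\end{proof}

\section{Bundles on the projective line}\label{S:bundles}

\subsection{Birkhoff strata}
Let $B_\pm\supset T$ be the Borel subgroups with roots $\pm\Phi^+$. Let $U$ be the unipotent radical of $B_+$. The exponential map identifies $U$ with the representation in Proposition~\ref{P:V}, and we write $0$ for its identity element. Take $\Fl=G(\!(z)\!)/\cI$, where $\cI\subset G[\![z]\!]$ is the preimage of $B_-$. The $i$-th Schubert curve then has tangent weight $\al_i$ at the base point.

A \emph{flag} in a fiber of a $G$-bundle is a reduction to a Borel subgroup. Let $\cB$ be the stack of $G$-bundles on $\PP^1$ with flags at $0$ and $\infty$. It is smooth and has affine diagonal. Start with the trivial bundle, with flags $B_-$ at $0$ and $B_+$ at $\infty$. Modifying it at $0$ gives a map $\Fl\to\cB$. We use the following standard facts \cite{Fa,Kas,KS}.
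\begin{enumerate}
\item[(B1)] The points of $\cB$ are the images $E_x$ of the points $x\in\Wa\subset\Fl$. Each defines a smooth locally closed substack $\cB^x$ of codimension $\ell(x)$. For $x=t_\mu v$ with $v\in W$, the bundle $E_x$ is induced from the $T$-bundle obtained by the modification $t_\mu$, and its flags are $vB_-$ and $B_+$. In particular $T$ acts on $E_x$.
\item[(B2)] The preimage of $\cB^w$ in $\Fl$ is stable under $T$ and loop rotation. It meets the Schubert cell of $w$ only in the point $w$.
\item[(B3)] Adding a formal trivialization at $\infty$, compatible with the flag, gives Kashiwara's flag scheme $\mathbf X\to\cB$. It carries a line bundle $\mathcal L$ with sections $p_w$, the extremal Pl\"ucker coordinates of a regular dominant weight. The preimage of $\cB^w$ is closed in $\{p_w\ne0\}$, and equals this set when $w=\id$.
\end{enumerate}

\subsection{Modifications at two points}
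Fix $u\in\Wz$ and $v,w\in\Wa$. Let $X_u\subset\Gr$ and $X_v\subset\Fl$ be the Schubert varieties, with open cells $X_u^\circ$ and $X_v^\circ$. Let $\tilde X_u$ and $\tilde X_v$ be the Bott--Samelson varieties of reduced words for $u$ and $v$. Put
$$
Y=U\times\tilde X_u\times\tilde X_v,\qquad \bar Y=U\times X_u\times X_v,\qquad Y^\circ=U\times X_u^\circ\times X_v^\circ .
$$
Since $u\in\Wz$, the proper map $Y\to\bar Y$ is an isomorphism over $Y^\circ$. The complement of $Y^\circ$ in $Y$ is a simple normal crossing divisor with one component $D_k$ for each letter of the two words. For a set $J$ of letters, $D_J=\bigcap_{k\in J}D_k$ is built like $Y$ from the subwords that omit $J$. In particular $D_\emptyset=Y$.

Define $\bar f:\bar Y\to\cB$ by sending $(g,a,b)$ to the trivial bundle modified by $ga$ at the point $1$ and by $b$ at the point $0$, with flag $B_+$ at $\infty$. Let $f:Y\to\cB$ be the composite. Both maps classify $T$-equivariant families, where $T$ acts on $U$ by conjugation.

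The divisors $[0]$ and $[1]$ are linearly equivalent. So modifying a $T$-bundle by $t_\mu$ at $0$ or at $1$ gives isomorphic $T$-bundles. Hence, compatibly with the actions of $T$,
\begin{equation}\label{E:fixed}
\bar f(0,t_\mu W,x)\cong E_{t_\mu x}.
\end{equation}

\begin{lem}\label{L:smooth}
The restriction of $f$ to every $D_J$ is smooth.
\end{lem}
\begin{proof}
Let $\cB^+\to\cB$ be the $G/B_-$-bundle that adds a flag at $1$. The trivial bundles form an open substack $[(G/B_-)^3/G]$ of $\cB^+$. Inside it, the triples whose flags at $0$ and $1$ are opposite to the flag at $\infty$ form the open substack $[U/T]$. So the map $U\to\cB^+$ given by the flags $(B_-,gB_-,B_+)$ is smooth.

For $e\in\{0,1\}$ and $i\in\hat I$, replace the Iwahori level structure at $e$ by the $i$-th minimal parahoric one. This gives a $\PP^1$-bundle $\cB^+\to\cB^+_{e,i}$; see \cite{He} for these stacks. If $Y'\to\cB^+$ is smooth, then so is the second projection $Y'\times_{\cB^+_{e,i}}\cB^+\to\cB^+$, by base change. Start with $Y'=U$ and apply this operation for each letter outside $J$, at $e=1$ for the letters of $u$ and at $e=0$ for those of $v$. The result is $D_J$, with a smooth map to $\cB^+$ that lifts $f$.
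\end{proof}

\begin{lem}\label{L:affine}
The variety $\bar O=\bar f^{-1}(\cB^w)$ is affine.
\end{lem}
\begin{proof}
Our bundles are trivialized away from $0$ and $1$, so $\bar f$ lifts to $\mathbf X$. Let $L$ be the pullback of $\mathcal L$. The variety $\bar Y$ is projective over the affine variety $U$. By (B3) it is therefore enough to show that $L$ is ample on each fiber $X_u\times X_v$. Ampleness is a numerical condition and $U$ is connected, so we may take the fiber over $0$.

The group $\cI\times\cI$ acts on $X_u\times X_v$ through a connected solvable group. So every curve is rationally equivalent to an effective sum of stable curves \cite{FMSS}. The stable curves are the finitely many Schubert curves through the base point. By \eqref{E:fixed} and (B3), the section $p_\id$ is nonzero at the base point and vanishes at the other fixed point of each such curve. Thus $L$ has positive degree on all of them, and Kleiman's criterion applies.
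\end{proof}

\subsection{Vanishing}
Put $O=f^{-1}(\cB^w)$ and $O^\circ=O\cap Y^\circ$. By Lemma~\ref{L:smooth}, each is empty or smooth of pure dimension $N+d$. Let $\iota:O\to Y$ and $j:Y^\circ\to Y$ be the inclusions and $\pi:Y\to U$ the projection. Define
$$
A^w_{u,v}=\pi_*\,j_!\,j^*\,\iota_*\Q_O .
$$
The center of $G$ acts trivially on $Y$, so this complex is equivariant for $T/Z(G)$.

\begin{prop}\label{P:vanishing}
We have $\mathcal H^iA^w_{u,v}=0$ for $i\ne N+d$.
\end{prop}
\begin{proof}
It suffices to treat the underlying constructible complexes, with the perverse $t$-structure. We use two facts from \cite[2.2.5, 4.1.1, 4.1.2]{BBD}. For an immersion $\phi$, the functor $\phi_*$ is left $t$-exact and $\phi_!$ is right $t$-exact. For an affine map $\phi$, the functor $\phi_!$ is left $t$-exact and $\phi_*$ is right $t$-exact.

The complex $\Q_{O^\circ}$ lies in perverse degree $N+d$. Let $\iota^\circ:O^\circ\to Y^\circ$ be the inclusion. Then $A^w_{u,v}=(\pi j)_!\,\iota^\circ_*\Q_{O^\circ}$. Since $Y^\circ$ is affine, this lies in degrees $\ge N+d$.

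For the other inequality, consider the natural map
$$
K\otimes\iota_*\Q_O\to\iota_*\iota^*K
$$
for a complex $K$ on $Y$. It is an isomorphism for $K=\Q_{D_J}$. Indeed, smooth base change for $f$ and for $f|_{D_J}$ identifies both sides with the pullback to $D_J$ of the $*$-extension of $\Q_{\cB^w}$. The sheaf $j_!\Q_{Y^\circ}$ has a finite resolution by sums of the $\Q_{D_J}$, so the map is an isomorphism for this sheaf too. Thus
$$
j_!j^*\iota_*\Q_O\cong\iota_*j^\circ_!\Q_{O^\circ},
$$
where $j^\circ:O^\circ\to O$ is the inclusion. The map $O\to\bar O$ is proper. Hence $A^w_{u,v}\cong\bar\pi_*\bar\jmath_!\Q_{O^\circ}$, where $\bar\jmath:O^\circ\to\bar O$ is an open immersion and $\bar\pi:\bar O\to U$ is the projection. By Lemma~\ref{L:affine}, this lies in degrees $\le N+d$.
\end{proof}

\subsection{Localization}
We regard $Q(T)(q)$ as a subfield of $Q(T)(\!(q^{-1})\!)$.

\begin{prop}\label{P:formula}
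We have $c^w_{u,v}(q)=s(A^w_{u,v})|_0$.
\end{prop}
\begin{proof}
Let $Y'\to\cB$ be a smooth map that classifies a $T$-equivariant family. Let $K_{Y'}$ be the $*$-extension to $Y'$ of the constant sheaf on the preimage of $\cB^w$. Suppose that $p$ is a fixed point whose bundle is $T$-equivariantly isomorphic to $E_x$. Put
$$
\sigma^w(x)=s(K_{Y'})|_p .
$$
Such a pair $(Y',p)$ exists for every $x$, by Lemma~\ref{L:smooth}. The value does not depend on the pair. Given two pairs, their fiber product over $\cB$ is a $T$-variety that is smooth over both and has a fixed point over the two given ones, so Lemma~\ref{L:s} applies. Extend $\sigma^w$ left-linearly over $Q(T)(q)$.

Consider the Bott--Samelson variety of an arbitrary word $(i_1,\dots,i_n)$. Its fixed points are the sequences $x_0=\id,x_1,\dots,x_n$ with $x_k\in\{x_{k-1},x_{k-1}s_{i_k}\}$. The tangent weights at such a point are the $x_k\al_{i_k}$. By \eqref{E:H},
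$$
(1+H_{i_1})\cdots(1+H_{i_n})=\sum_{(x_k)}\Bigl(\prod_{k=1}^n\frac{1-qe^{-x_k\al_{i_k}}}{1-e^{-x_k\al_{i_k}}}\Bigr)x_n .
$$
Let $a_J$ and $b_J$ be these products for the two subwords that omit $J$. Translations commute with scalars, so \eqref{E:loc} and \eqref{E:fixed} give
$$
s(\pi_*K_{D_J})|_0=\sigma^w\bigl(\pr(a_J)\,b_J\bigr).
$$
By Lemma~\ref{L:smooth} and smooth base change, $K_{D_J}$ is the restriction of $K_Y$. Applying the open--closed triangle for each $D_k$ in turn, we obtain
\begin{equation}\label{E:sigma}
s(A^w_{u,v})|_0=\sum_J(-1)^{|J|}\sigma^w\bigl(\pr(a_J)\,b_J\bigr)=\sigma^w(h_uH_v).
\end{equation}

By \eqref{E:cq}, it remains to show that $\sigma^w(H_v)=\delta_{v,w}$ for all $v$. Take $u=\id$ in \eqref{E:sigma}. If $v=w$, then $O^\circ=U\times\{w\}$ by (B2), so $A^w_{\id,w}=\Q_U$ has class $1$.

Let $v\ne w$. Then $A^w_{\id,v}$ is constant with fiber $R\Gamma_c(X_v^\circ,K)$, where $K=K_{X_v^\circ}$. Loop rotation, combined with a cocharacter of $T$, contracts the affine space $X_v^\circ$ to the point $v$. By (B2), $K$ is equivariant for this action. The contraction lemma \cite{Sp} identifies $R\Gamma_c(X_v^\circ,K)$ with the costalk of $K$ at $v$. The costalk vanishes, because $K$ is a $*$-extension from a set that does not contain $v$.
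\end{proof}

\section{Affine Schubert classes}\label{S:Schubert}

\subsection{Positivity}
Every term \eqref{E:P} is strictly positive at a point of $T$ where all $e^{-\al_i}$, $i\in I$, are real and greater than $1$. So a nonempty sum of such terms is nonzero.

\begin{proof}[Proof of Theorem~\ref{T:Hecke}]
Propositions~\ref{P:vanishing} and~\ref{P:formula} give
$$
(-1)^dc^w_{u,v}(q)=[\mathcal H^{N+d}A^w_{u,v}]|_0 .
$$
By Proposition~\ref{P:V}, this is a sum of terms \eqref{E:term} with $m\in\Z$. Each term is $q^m$ times a function whose value at $q=0$ has the form \eqref{E:P}. The terms with least $m$ therefore cannot cancel, and Lemma~\ref{L:limits} forces $m\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}(1)]
Setting $q=0$ gives $(-1)^dc^w_{u,v}\in\cP$. As $q\to\infty$ we have $qZ_\al\to e^\al-1$. So the term \eqref{E:term} is $q^{m-|S|}$ times a function whose value at $\infty$ is
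$$
e^{\la'}\prod_{\al\in S}(e^\al-1),\qquad \la'=\sum_{\al\in S'}(1-a_\al)\al\in Q .
$$
This is the image under $*$ of a term \eqref{E:P}. Again the leading terms cannot cancel. By Lemma~\ref{L:limits}, we have $m-|S|\le d$ in every term, and $(-1)^d(\bar c^{\,w}_{u,v})^*$ is the sum of the displayed values over the terms with $m-|S|=d$.
\end{proof}

\subsection{Finiteness}
\begin{lem}\label{L:ascent}
Let $y$ be longest in $yW$ and let $i\in\hat I$. Then $s_iy>y$ if and only if $\pair{\al_i^\vee}{y\rho}>0$. In that case $s_iy$ is longest in its coset.
\end{lem}
\begin{proof}
In this proof we also let $\Wa$ act on affine roots. We have $y\beta<0$ for $\beta\in\Phi^+$, and hence $y(\beta-k\delta)<0$ for $k\ge0$. Let $\gamma$ be the image under $y^{-1}$ of the $i$-th affine simple root. If $s_iy<y$, then $\gamma<0$ and $y\gamma>0$. So the finite part of $\gamma$ is negative, that is, $\pair{\al_i^\vee}{y\rho}<0$. If $s_iy>y$, then $s_iy$ has all the inversions of $y$, so it is longest in its coset. Now apply the first case to $s_iy$.
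\end{proof}

For $i\in I$ we have $s_iT_{w_0}=e^{\al_i}T_{w_0}$. So left multiplication by $W$ fixes $e^\rho T_{w_0}$. Since $k_u=\pr(T_u)$ commutes with $e^\rho$, it follows that
\begin{equation}\label{E:key}
e^\rho\,k_uT_{w_0}=T_u\,e^\rho\,T_{w_0}.
\end{equation}

\begin{prop}\label{P:alcove}
Let $u\in\Wz$. If $T_y$ occurs in $k_uT_{w_0}$, then $\ell(u)\le\ell(y^0)+C$. If $G$ is simply laced, then $T_{w_0}$ occurs in $k_uT_{w_0}$ for some $u$ of length $C$.
\end{prop}
\begin{proof}
Expand the right side of \eqref{E:key} by applying the letters of a reduced word for $u$ from right to left. Let $x\in\Wz$ be the part applied so far, $i$ the next letter, and $\pm e^\mu T_y$ a term already obtained. By induction and Lemma~\ref{L:ascent}, $y$ is longest in its coset. The same lemma, applied to $xw_0$, shows that $\beta=-x^{-1}\al_i$ is a positive root.

Put $n=\pair{\al_i^\vee}{\mu}$ if $s_iy>y$, and $n=\pair{\al_i^\vee}{\mu}-1$ otherwise. From the definition of $T_i$,
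\begin{equation}\label{E:step}
T_i\,e^\mu T_y=\frac{e^{\mu-n\al_i}-e^\mu}{1-e^{\al_i}}\,T_y+\begin{cases}e^{s_i\mu}T_{s_iy}&\text{if $s_iy>y$,}\\0&\text{otherwise.}\end{cases}
\end{equation}
The fraction equals $\pm\sum_je^{\mu+j\al_i}$, where $j$ runs over the integers with
\begin{equation}\label{E:j}
(j+\tfrac12)(j+n+\tfrac12)<0 .
\end{equation}

Consider the hyperplanes $L_{\beta,j}=\{\pair{\beta^\vee}{\cdot}=j\}$, for $\beta\in\Phi^+$ and $j\in\Z$, in the real weight space. Fix a small $\varepsilon>0$ and put $o=-\varepsilon\rho$. To the term $e^\mu T_y$ attach the point
$$
P=x^{-1}(\mu+\varepsilon y\rho),
$$
where $\Wa$ acts through $W$ as usual. Call the number of hyperplanes separating $P$ from $o$ the \emph{distance} of $P$. The initial point is $P_0=\rho+o$, which has distance $C$.

The term $e^{s_i\mu}T_{s_iy}$ of \eqref{E:step} has the same point $P$. The term $e^{\mu+j\al_i}T_y$ has the point $s_\beta P+j\beta$, which is the reflection of $P$ in $L_{\beta,j}$. Now $j-\pair{\beta^\vee}{o}$ has the sign of $j+\frac12$. By Lemma~\ref{L:ascent}, $j-\pair{\beta^\vee}{P}$ has the sign of $j+n+\frac12$. So \eqref{E:j} says exactly that $L_{\beta,j}$ separates $P$ from $o$. Reflection in a separating hyperplane lowers the distance. Hence at most $C$ of the steps fail to lengthen $y$. This gives $\ell(u)+N-\ell(y)\le C$, which is the first claim.

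Now let $G$ be simply laced, and let $A$ be the alcove containing $\varepsilon\rho$. The hyperplanes between $P_0$ and $A$ are the $L_{\beta,k}$ with $1\le k<\pair{\beta^\vee}{\rho}$. Those between $A$ and $o$ are the $L_{\beta,0}$. So there is a minimal gallery from $P_0$ to $o$ that passes through $A$.

We choose the letters of $u$ so that one sequence of terms follows this gallery, with $y=w_0$ throughout. The current point lies in the alcove $x^{-1}(\mu-A)$. Since $G$ is simply laced, its walls have outward normals $x^{-1}\al_i$ for $i\in\hat I$. Let $i$ label the next wall of the gallery. The gallery crosses each wall in the direction of a negative root, so $\pair{\al_i^\vee}{xw_0\rho}>0$. By Lemma~\ref{L:ascent}, $s_ix$ lies in $\Wz$ and is longer than $x$. In this way we obtain $u\in\Wz$ of length $C$ and one contribution $\pm e^\mu T_{w_0}$ to \eqref{E:key}.

Any other contribution to $T_{w_0}$ consists of $C$ reflections, each lowering the distance by exactly one. Where it first leaves the gallery, it uses $L_{\beta,j}$ in place of the wall $L_{\beta,k}$, with $0\le j<k$. Since $k\ge1$, the point $P$ is dominant and $\beta$ is not simple. If $j=0$, the distance drops by $\ell(s_\beta)>1$. If $j>0$, the reflection is the composite of the reflections in $L_{\beta,k}$, $L_{\beta,k-1}$ and $L_{\beta,j-1}$, applied in this order, and each of them lowers the distance. So there is no other contribution.
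\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}(2)]
Suppose that $k^w_u\ne0$. By Lemma~\ref{L:limits} and Proposition~\ref{P:formula}, the variety $O$ for $(u,\id,w)$ is nonempty. Its dimension is $N+\ell(u)-\ell(w)$, which gives the lower bound.

Let $y=w^0w_0$. The coefficient of $T_y$ in $k_uT_{w_0}$ is
$$
\pm\sum_{x\in wW}(-1)^{\ell(u)-\ell(x)}k^x_u .
$$
By part (1) each summand lies in $\cP$, and the one with $x=w$ is nonzero. So the sum is nonzero. Proposition~\ref{P:alcove} now gives the upper bound. It also shows that, for simply-laced $G$, the bound is attained with some $w\in W$. Thus $G^w$ is a finite sum, and so is $\Delta(\psi^w)$ by \eqref{E:LLS}.

To attain the lower bound, let $w$ be a translation that is longest in its coset, and let $u=ww_0$. Then $\pr(u)=w$, while $\ell(\pr(x))<\ell(w)$ for $x<u$. So $k_u$ is a nonzero multiple of $w$ plus a combination of shorter elements, and $k^w_u\ne0$.
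\end{proof}

\subsection{Pontryagin and quantum products}
\begin{cor}\label{C:Pontryagin}
Let $u,v,w\in\Wz$. The coefficient of $k_w$ in $k_uk_v$ and the coefficient of $l_w$ in $l_ul_v$ both lie in $(-1)^{\ell(u)+\ell(v)-\ell(w)}\cP$.
\end{cor}
\begin{proof}
We have $\pr(ab)=a\pr(b)$ for $a\in\LL$. Also $\pr(bT_i)=0$ for $i\in I$. Hence $\pr(T_x)=0$ for $x\notin\Wz$, and $\pr(y_x)=l_{x^0}$ for all $x$. Applying $\pr$ to \eqref{E:c} shows that the first coefficient is $c^w_{u,v}$. The element $l_uy_{vw_0}$ lies in $\bK y_{w_0}$, so its expansion involves only longest coset representatives. Hence the second coefficient is $\bar c^{\,ww_0}_{u,vw_0}$.
\end{proof}

Kato \cite{Kat} proved the conjecture of \cite{LLMS} that the structure constants $N^{w,\eta}_{u,v}$ of $QK_T(G/B)$ are structure constants of the basis $\{l_u\}$. The indices differ by translations, which have even length. In the conventions of \cite{LLMS} we therefore have
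$$
(-1)^{\ell(u)+\ell(v)-\ell(w)}N^{w,\eta}_{u,v}\in\cP .
$$
This refines the theorem of \cite{BCMP,Ya} for $G/B$.

\section{Examples}

\subsection{Rank one}
Let $G=\mathrm{SL}(2)$, with positive root $\al$, and write $Z=Z_\al$. From \eqref{E:H} one finds
$$
h_{s_0}=-Z\,H_{s_0s_1}+(1+qZ)(H_{s_0}+H_{s_1})-q(1+qZ).
$$
The two limits of Lemma~\ref{L:limits} are
$$
k_{s_0}=(1-e^{-\al})T_{s_0s_1}+T_{s_0}+T_{s_1},\qquad
l_{s_0}=(1-e^{-\al})y_{s_0s_1}+e^{-\al}(y_{s_0}+y_{s_1}-1),
$$
in agreement with \cite[Section 4.1]{LLMS}. Here $N=C=1$. The elements $w=s_0s_1$ and $w=s_1$ attain the two bounds of Theorem~\ref{T:main}(2).

Finiteness fails for the ideal sheaf basis. If $\ell(u)$ is even, then $l_u=\sum_{\ell(x)\le\ell(u)}T_x$ by \cite[Section 4.1]{LLMS}. The coefficient of $y_\id$ in $T_x$ is $(-1)^{\ell(x)}$. So $\bar c^{\,\id}_{u,\id}=1$ for all these $u$.

\subsection{Type $A$}
Let $G=\mathrm{SL}(n)$. Non-equivariantly, $G^w$ is the affine stable Grothendieck polynomial of $w$, and $k_u$ is a $K$-$k$-Schur function \cite{LSS}. By Theorem~\ref{T:main}, every affine stable Grothendieck polynomial is a finite alternating combination of Grassmannian ones. Those that occur satisfy $\ell(u)\le\ell(w^0)+\binom{n+1}{3}$, and this constant cannot be lowered. By Corollary~\ref{C:Pontryagin}, products of $K$-$k$-Schur functions expand with alternating signs.

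In type $A$ the factor $e^{-\la}$ in \eqref{E:P} can be absorbed. The positive roots form a totally unimodular matrix in the basis of simple roots. So the nonempty polytope
$$
\Bigl\{a\in[0,1]^{\Phi^+\setminus S}\ \Big|\ \sum a_\al\al=\la\Bigr\}
$$
has an integral vertex, and $\la$ is a sum of distinct positive roots outside $S$. Every element of $\cP$ is then a nonnegative integer combination of squarefree monomials in the $e^{-\al}-1$, $\al\in\Phi^+$. This extends the squarefree property of \cite{PY} to the affine coproduct and to the quantum $K$-theory of complete flags. We do not know whether $e^{-\la}$ can be removed from the structure constants in other types.

\end{document}
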